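\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eq}{\mathbf{e}_q}
\newcommand{\xbar}{\overline{x}}
\newcommand{\ybar}{\overline{y}}
\newcommand{\SAJ}{\mathcal{S}_q(\cA;\cJ)}
\newcommand{\mand}{\qquad\text{and}\qquad}

\begin{document}

\title[A short proof of a bound on bilinear forms]
{A Short Proof of Shparlinski's Bound on Bilinear Forms with Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Shparlinski's bound on bilinear
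forms with Kloosterman sums, for an arbitrary modulus and weights with
arbitrary support. The known proof uses a dyadic decomposition and
Heath-Brown's bound for a congruence with four reciprocals, which in turn
needs an average over greatest common divisors. We keep Heath-Brown's
factorisation device, but remove both the dyadic decomposition and that
average. The only arithmetic results we quote are Dirichlet's approximation
theorem and the divisor bound.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Write $\Z_q$ for the integers modulo $q$, write $\Z_q^*$ for the reduced
residues, and put $\eq(z)=\exp(2\pi i z/q)$. With $x\xbar\equiv1\pmod q$,
the Kloosterman sums are
$$
\cK_q(m,n)=\sum_{x\in\Z_q^*}\eq(mx+n\xbar).
$$
To complex weights $\cA=\{\alpha_m\}_{m\in\Z_q^*}$ and an interval
$$
\cJ=\{L+1,\ldots,L+N\}\subseteq[1,q-1]
$$
we attach the bilinear form
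$$
\SAJ=\sum_{m\in\Z_q^*}\sum_{n\in\cJ}\alpha_m\cK_q(m,n).
$$

Suppose that the weights are bounded and that $M$ of them are nonzero.
Estimating each term by the Weil bound gives $MNq^{1/2+o(1)}$. Work on
moments of $L$-functions~\cite{BFKMM} calls for a power saving over this
when $M$ and $N$ are close to $q^{1/2}$. The main theorem of
Shparlinski~\cite[Theorem~2.1]{Shp} saves $q^{1/16}$ in that range, with no
assumption on the modulus or on the location of the weights. Our purpose is
to give a simpler proof of this theorem, including the counting argument
which~\cite{Shp} quotes from elsewhere.

\subsection{General notation}

For $\sigma\ge1$, the $\ell^\sigma$-norm of a finite sequence $\cA$ is
written $\|\cA\|_\sigma$. The notation $U\ll Vq^{o(1)}$ means that
$|U|\le c(\varepsilon)Vq^{\varepsilon}$ for every $\varepsilon>0$, where
$c(\varepsilon)$ depends on $\varepsilon$ alone. The number of positive
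divisors of $n$ is $\tau(n)$.

The theorems below are trivial for bounded $q$, so in all proofs we take
$q\ge9$. We represent $\Z_q^*$ by the integers $x$ with $0<|x|<q/2$ and
$\gcd(x,q)=1$, and for these we set
$$
w_x=\min\{N,\,q/|x|\}.
$$

\subsection{Previous results}

For prime $q$ and weights on an interval, $\SAJ$ was bounded by Fouvry,
Kowalski and Michel~\cite{FKM} and by Blomer, Fouvry, Kowalski, Michel and
Mili\'cevi\'c~\cite{BFKMM}, using algebraic geometry. The elementary
approach, in which one opens the Kloosterman sums and sums over $n$ first,
was taken by Shparlinski and Zhang~\cite{ShpZha} and developed
in~\cite{Shp}.

The proof in~\cite{Shp} cuts the range of $x$ into dyadic pieces of either
sign and applies H\"older's inequality to each piece. It then quotes the
bound
\begin{equation}
\label{eq:HB}
J(q;K)\ll\left(K^{7/2}q^{-1/2}+K^2\right)q^{o(1)},\qquad 1\le K\le q,
\end{equation}
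of Heath-Brown~\cite[Page~368]{HB}, where $J(q;K)$ counts the solutions of
$\xbar_1+\xbar_2\equiv\xbar_3+\xbar_4\pmod q$ with $1\le x_i\le K$.

Heath-Brown's method turns the congruence $\xbar+\ybar\equiv s\pmod q$, by
Dirichlet approximation, into a family of equations which factorise over
$\Z$. Our description of it follows the accounts of Cilleruelo and
Garaev~\cite[Theorem~1]{CillGar}, for prime moduli, and of
Bagshaw~\cite[Lemma~5.3]{Bag}, for arbitrary moduli in function fields. In
general the approximation is adapted to $\gcd(s,q)$, and the resulting bound
on the number of solutions with $1\le x,y\le K$ has the shape
\begin{equation}
\label{eq:HBgcd}
\left(1+K^{3/2}q^{-1/2}+K^2q^{-1}\gcd(s,q)\right)q^{o(1)}.
\end{equation}
To reach~\eqref{eq:HB}, the last term has still to be averaged over the
values $s=\xbar_3+\xbar_4$.

Later, Kerr, Shparlinski, Wu and Xi~\cite{KSWX} obtained a larger saving for
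weights on an interval and, for prime $q$, further bounds for weights on
arbitrary sets. Blomer and Pascadi~\cite{BloPas} treat all moduli and two
sequences of weights, both on intervals. For an arbitrary modulus and
arbitrary support, the route through~\eqref{eq:HB} is the only earlier proof
of Shparlinski's bound that we know.

\section{Main results}

\subsection{Sums of Kloosterman sums}

We prove~\cite[Theorem~2.1]{Shp} in its full generality.

\begin{theorem}[Shparlinski]
\label{thm:Kl}
Uniformly in the modulus $q\ge1$, the weights $\cA$ and the interval $\cJ$,
$$
\SAJ\ll\left(\|\cA\|_1\|\cA\|_2\right)^{1/2}
\left(N^{1/8}q+N^{1/2}q^{3/4}\right)q^{o(1)}.
$$
\end{theorem}

The proof consists of Lemmas~\ref{lem:signs} and~\ref{lem:count} and
Section~\ref{sec:proofKl}. The passage to a fourth moment is taken
from~\cite{Shp}, and the approximation and factorisation in
Lemma~\ref{lem:count} are Heath-Brown's. The simplification comes from two
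observations, which we have not seen used in this problem.

\begin{itemize}
\item \emph{Large values of $\gcd(s,q)$ need never occur.} If $x$ and $y$
have the same sign modulo each odd prime divisor of $q$, and modulo $4$ when
$4\mid q$, then $\gcd(\xbar+\ybar,q)\le2$. There are only $q^{o(1)}$ sign
patterns. Thus the last term of~\eqref{eq:HBgcd} and its average disappear,
and the count for a composite modulus is the same as for a prime.

\item \emph{The sizes of $x$ and $y$ need not be fixed.} On the $k$th of
Heath-Brown's equations, the weight $w_xw_y$ decays like $1/|k|$. Hence one
approximation to $s/q$ serves for all $x$ and $y$ at once, and the dyadic
decomposition disappears.
\end{itemize}

Bounding a fourth moment by splitting the frequencies into a few sets, in
each of which sums of two elements rarely coincide, is a classical idea; see
Rudin~\cite{Rud}. The first observation supplies such a splitting.

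\subsection{Sums of Gauss sums}

For a Dirichlet character $\chi$ modulo $q$, put
$$
\cG_q(\chi,n)=\sum_{x\in\Z_q^*}\chi(x)\eq(nx).
$$
Counting with the weights $w_x$ also gives~\cite[Theorem~2.3]{Shp} in a few
lines.

\begin{theorem}[Shparlinski]
\label{thm:Gauss}
For any complex weights $\cW=\{\omega_\chi\}$ on the characters modulo $q$,
$$
\sum_{\chi}\sum_{n\in\cJ}\omega_\chi\cG_q(\chi,n)
\ll\left(\|\cW\|_1\|\cW\|_2\right)^{1/2}
\left(q+N^{1/2}q^{3/4}\right)q^{o(1)}.
$$
\end{theorem}

\section{Preliminaries}

We use two textbook facts. The first is the divisor bound
$\tau(n)\le c(\varepsilon)n^\varepsilon$ for every $\varepsilon>0$;
see~\cite[Equation~(1.81)]{IwKow}. The second is Dirichlet's approximation
theorem, applied to $s/q$: for any integer $s$ and real $B\ge1$, there are
integers $a$ and $b$ with $a\equiv bs\pmod q$, $1\le b\le B$ and
$|a|\le q/B$.

\subsection{Signs of reduced residues}

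\begin{lemma}
\label{lem:signs}
The set $\Z_q^*$ can be partitioned into at most $\tau(q)$ classes so that
$\gcd(\xbar+\ybar,q)\le2$ whenever $x$ and $y$ lie in the same class.
\end{lemma}

\begin{proof}
Let $\cD$ consist of those divisors of $q$ which are odd primes or equal to
$4$. Classify $x\in\Z_q^*$ by the signs of the nonzero numbers
$\sin(2\pi x/d)$, $d\in\cD$. There are at most $2^{\#\cD}\le\tau(q)$
classes. If $\gcd(\xbar+\ybar,q)>2$, then some $d\in\cD$ divides
$\xbar+\ybar$, and hence divides $x+y$. Then $\sin(2\pi x/d)$ and
$\sin(2\pi y/d)$ have opposite signs.
\end{proof}

\subsection{A weighted congruence with reciprocals}

For $s\in\Z_q$, let
$$
W(s)=\sum_{\substack{x,y\in\Z_q^*\\ \xbar+\ybar\equiv s\pmod q}}w_xw_y.
$$

\begin{lemma}
\label{lem:count}
If $\gcd(s,q)\le2$, then $W(s)\ll\left(N^2+N^{1/2}q\right)q^{o(1)}$.
\end{lemma}

\begin{proof}
Since $3N^{1/2}\le q$, Dirichlet's theorem gives integers $a$ and $b$ with
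$$
a\equiv bs\pmod q,\qquad |a|\le3N^{1/2},\qquad
1\le b\le\frac{q}{3N^{1/2}}.
$$
Here $a\ne0$, because $s$ has additive order at least $q/2>b$.

Multiplying $\xbar+\ybar\equiv s\pmod q$ by $bxy$, we see that each solution
satisfies
\begin{equation}
\label{eq:k}
axy-b(x+y)=kq
\end{equation}
for an integer $k$ with $|k|\le q^2$. Equivalently,
$$
(ax-b)(ay-b)=b^2+akq.
$$
Both factors are at most $q^2$ in absolute value. Neither vanishes, since
$ax-b\equiv bx\ybar\not\equiv0\pmod q$, and likewise for $ay-b$. As
$a\neq0$, the factors determine $x$ and $y$. By the divisor bound, each $k$
therefore arises from at most $q^{o(1)}$ solutions.

A solution with $k=0$ has weight $w_xw_y\le N^2$. For the others,
multiply~\eqref{eq:k} by $w_xw_y/q$ and use $|x|w_x\le q$ and $w_x\le N$,
and the same for $y$. This gives
$$
|k|\,w_xw_y\le|a|q+2bN\le4N^{1/2}q.
$$
Summing over $k$, we find that
$$
W(s)\ll\biggl(N^2+\sum_{1\le|k|\le q^2}\frac{4N^{1/2}q}{|k|}\biggr)q^{o(1)}
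\ll\left(N^2+N^{1/2}q\right)q^{o(1)},
$$
as required.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:Kl}}
\label{sec:proofKl}

Replace $x$ by $\xbar$ in the Kloosterman sums and sum over $n$, to get
$$
F(m):=\sum_{n\in\cJ}\cK_q(m,n)=\sum_{x\in\Z_q^*}\gamma_x\eq(m\xbar),
\qquad\gamma_x=\sum_{n\in\cJ}\eq(nx).
$$
The geometric sum satisfies
$|\gamma_x|\le\min\{N,1/|\sin(\pi x/q)|\}\le w_x$. Moreover
$$
\sum_{s\in\Z_q}W(s)=\biggl(\sum_{x\in\Z_q^*}w_x\biggr)^2\ll q^{2+o(1)}.
$$

For a class $\cX$ from Lemma~\ref{lem:signs}, orthogonality gives
\begin{equation}
\label{eq:orth}
\sum_{m\in\Z_q}\biggl|\sum_{x\in\cX}\gamma_x\eq(m\xbar)\biggr|^4
=q\sum_{s\in\Z_q}
\biggl|\sum_{\substack{x,y\in\cX\\ \xbar+\ybar\equiv s\pmod q}}
\gamma_x\gamma_y\biggr|^2.
\end{equation}
The inner sum on the right is at most $W(s)$ in absolute value, and is empty
unless $\gcd(s,q)\le2$. By Lemma~\ref{lem:count}, the right side is thus at
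most
$$
q\max_{\gcd(s,q)\le2}W(s)\cdot\sum_{s\in\Z_q}W(s)
\ll\left(N^2+N^{1/2}q\right)q^{3+o(1)}.
$$
There are at most $\tau(q)$ classes, so the triangle inequality in $\ell^4$
yields
$$
\|F\|_4\ll\left(N^{1/8}q+N^{1/2}q^{3/4}\right)q^{o(1)}.
$$
Finally, by H\"older's inequality with exponents $2$, $4$ and $4$,
$$
|\SAJ|\le\sum_{m\in\Z_q^*}|\alpha_m|^{1/2}\,|\alpha_m|^{1/2}\,|F(m)|
\le\left(\|\cA\|_1\|\cA\|_2\right)^{1/2}\|F\|_4,
$$
which proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:Gauss}}

With $\gamma_x$ as above and $s\in\Z_q^*$, put
$$
G(\chi)=\sum_{x\in\Z_q^*}\gamma_x\chi(x)\mand
V(s)=\sum_{\substack{x,y\in\Z_q^*\\ xy\equiv s\pmod q}}w_xw_y,
$$
so that $G(\chi)$ is the sum of $\cG_q(\chi,n)$ over $n\in\cJ$. In $V(s)$,
write $xy=s+kq$, where $|k|\le q$. By the divisor bound, each $k$ arises
from at most $q^{o(1)}$ pairs. If $k=0$ we use $w_xw_y\le N^2$. Otherwise,
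since $|s|<q/2$, we have $w_xw_y\le q^2/|xy|\le2q/|k|$. Hence
$V(s)\ll(N^2+q)q^{o(1)}$, and the orthogonality of characters gives
$$
\sum_\chi|G(\chi)|^4
\le q\max_{s\in\Z_q^*}V(s)\cdot\biggl(\sum_{x\in\Z_q^*}w_x\biggr)^2
\ll(N^2+q)q^{3+o(1)}.
$$
H\"older's inequality finishes the proof as before. \qed

\section{Comments and further applications}

Some restriction on $s$ is necessary in Lemma~\ref{lem:count}. For prime $q$
and $N$ near $q^{1/2}$, the sum $W(0)=\sum_x w_x^2$ has order $q^{3/2}$,
while the bound of the lemma is $q^{5/4+o(1)}$. Lemma~\ref{lem:signs} is
what allows us to ignore all residues of this kind.

Although~\eqref{eq:HB} was not used, it follows from the two lemmas, and
with arbitrary coefficients. Let $1\le K\le q/2$ and take
$N=\lfloor q/(2K)\rfloor$, so that $N\ge q/(4K)$ and $w_x=N$ for
$1\le x\le K$. If $\gcd(s,q)\le2$, the number of solutions of
$\xbar+\ybar\equiv s\pmod q$ with $1\le x,y\le K$ is at most
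$$
N^{-2}W(s)\ll\left(K^{3/2}q^{-1/2}+1\right)q^{o(1)}.
$$
The identity~\eqref{eq:orth} holds for any coefficients. Applying the Cauchy
inequality to its inner sum and then combining the classes, we obtain
$$
\frac1q\sum_{m\in\Z_q}\biggl|\sum_{x}\beta_x\eq(m\xbar)\biggr|^4
\ll\|\beta\|_2^4\left(K^{3/2}q^{-1/2}+1\right)q^{o(1)}
$$
for every sequence $\beta$ supported on the reduced residues in $[1,K]$. The
choice $\beta_x=1$ gives~\eqref{eq:HB} for $K\le q/2$. For $q/2<K\le q$, the
trivial bound $J(q;K)\le K^3$ suffices.

\begin{thebibliography}{99}

\bibitem{Bag}
C. Bagshaw,
`Bilinear forms with Kloosterman and Gauss sums in function fields',
arXiv:2304.05014 (2023).

\bibitem{BFKMM}
V. Blomer, \'E. Fouvry, E. Kowalski, Ph. Michel and D. Mili\'cevi\'c,
`On moments of twisted $L$-functions',
\emph{Amer. J. Math.}, \textbf{139} (2017), 707--768.

\bibitem{BloPas}
V. Blomer and A. Pascadi,
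`Bilinear forms with Kloosterman sums via quadratic characters',
arXiv:2607.24311 (2026).

\bibitem{CillGar}
J. Cilleruelo and M. Z. Garaev,
`Concentration of points on two and three dimensional modular hyperbolas and
applications',
\emph{Geom. Funct. Anal.}, \textbf{21} (2011), 892--904.

\bibitem{FKM}
\'E. Fouvry, E. Kowalski and Ph. Michel,
`Algebraic trace functions over the primes',
\emph{Duke Math. J.}, \textbf{163} (2014), 1683--1736.

\bibitem{HB}
D. R. Heath-Brown,
`Almost-primes in arithmetic progressions and short intervals',
\emph{Math. Proc. Cambridge Philos. Soc.}, \textbf{83} (1978), 357--375.

\bibitem{IwKow}
H. Iwaniec and E. Kowalski,
\emph{Analytic number theory},
Amer. Math. Soc., Providence, RI, 2004.

\bibitem{KSWX}
B. Kerr, I. E. Shparlinski, X. Wu and P. Xi,
`Bounds on bilinear forms with Kloosterman sums',
\emph{J. Lond. Math. Soc.}, \textbf{108} (2023), 578--621.

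\bibitem{Rud}
W. Rudin,
`Trigonometric series with gaps',
\emph{J. Math. Mech.}, \textbf{9} (1960), 203--227.

\bibitem{Shp}
I. E. Shparlinski,
`Bilinear forms with Kloosterman and Gauss sums',
arXiv:1608.06160 (2016); published as `On sums of Kloosterman and Gauss
sums', \emph{Trans. Amer. Math. Soc.}, \textbf{371} (2019), 8679--8697.
Theorem numbers refer to the preprint.

\bibitem{ShpZha}
I. E. Shparlinski and T. P. Zhang,
`Cancellations amongst Kloosterman sums',
\emph{Acta Arith.}, \textbf{176} (2016), 201--210.

\end{thebibliography}

\end{document}
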